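\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\gauge}[1]{|#1|_{\mathscr T}}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

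\begin{document}

\title[A short proof of the symmetric $T(1)$ theorem]{A short proof of the operator-valued $T(1)$ theorem for symmetric singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen's symmetric $T(1)$ theorem states that a singular integral with an $R$-bounded Calder\'on--Zygmund kernel is bounded on $L^p(\R^d;X)$, for every UMD space $X$ and $1<p<\infty$, if it is weakly $R$-bounded and $T1=(T^*1)^*$ has bounded mean oscillation in the operator norm. We give a short, self-contained proof with the same quadratic dependence on the UMD constant. It needs no dyadic representation theorem, dyadic shifts, decoupling inequality or rearrangements of the Haar system. One observation takes their place: half the difference of the averages of a function over two equal cubes is a martingale difference of that same function.
\end{abstract}

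\maketitle

\section{Introduction}

Proofs of the $T(1)$ theorem of David and Journ\'e \cite{DJ} divide a singular integral into two paraproducts and a cancellative remainder. Figiel \cite{Figiel} carried this out for functions with values in a UMD (unconditional martingale differences) space, and Hyt\"onen and Weis \cite{HW} allowed the kernel to be operator-valued. In that setting the paraproducts become an obstacle: Mei \cite{Mei} showed that a paraproduct on a Hilbert space may be unbounded even if its symbol is bounded in the operator norm. A suitably symmetrised sum of two paraproducts behaves better, as Blasco and Pott \cite{BP} found, and Hong, Liu and Mei \cite{HLM} turned this into a $T(1)$ theorem for symmetric operators. The general UMD result is as follows; a precise version is Theorem \ref{thm:main} below.

\begin{theorem}[Symmetric $T(1)$ theorem; Hyt\"onen \cite{Hyt20}]\label{thm:intro}
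Let $X$ be a UMD space and $p\in(1,\infty)$. Let $T$ be a singular integral with an $\bddlin(X)$-valued kernel, satisfying the $R$-bounded standard estimates and the weak $R$-boundedness property with constant $C_T$. If $T1=(T^*1)^*=b\in\BMO(\R^d;\bddlin(X))$, then
\[
 \Norm{T}{\bddlin(L^p(\R^d;X))}\lesssim\beta_{p,X}^2\big(C_T+\Norm{b}{\BMO}\big).
\]
\end{theorem}

Here $\beta_{p,X}$ is the UMD constant. Lorist and van Neerven \cite{LN} recently showed that its exponent cannot be lowered, even for the Hilbert transform.

In \cite{Hyt20} only the paraproduct part is estimated directly. The remainder is handled by quoting two theorems of H\"anninen and Hyt\"onen \cite{HH}: the operator-valued dyadic representation theorem, and the boundedness of operator-valued dyadic shifts, which rests on decoupling. A modification from \cite{GH} is then invoked to remove their a priori boundedness assumption. The shortest treatment of the remainder that we know is Hyt\"onen's version \cite{Hyt12} of Figiel's argument, written for scalar kernels. It expands $T$ in Haar functions and arrives at two families of rearrangement operators, each of which is recognised as a martingale transform by means of a specially designed difference sequence. See \cite[Chapter 12]{HNVW3} for a systematic account of the operator-valued dyadic theory.

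Our purpose is to show that none of these model operators is needed. With $\E_k$ the dyadic averages and $\D_k=\E_{k+1}-\E_k$, the remainder consists of the terms
\[
 \sum_k\int\big\langle a_{k,m}(x)\big[\E_{k+1}f(x+2^{-k-1}m)-\E_kf(x)\big],\D_kg(x)\big\rangle\ud x,\qquad m\in\Z^d,
\]
and their duals, where the coefficients have $R$-bound $O((1+\abs m)^{-d-\delta})$. Up to $\D_kf(x)$, the bracket is a difference of the averages of $f$ over two equal cubes. If we first glue these cubes together and then take them apart, this difference becomes twice a martingale difference of $f$ \emph{itself} (Lemma \ref{lem:pairs}). So the definition of UMD is applied once to $f$ and once to $g$, and the operator coefficients are removed by the definition of $R$-boundedness. This one lemma covers every term of the remainder.

The surrounding ideas are borrowed. The telescoping expansion is Figiel's, and random dyadic systems are due to Nazarov, Treil and Volberg \cite{NTV}. Their combination, together with the sorting of cubes by two colours and by residue classes of generations, is taken from \cite{Hyt12}, and letting the selected cubes depend on $m$ follows \cite{GH}. Refining a filtration by pairs is familiar from these works and from the proof of decoupling in \cite{HH}. Our paraproduct estimate is an abridgement of the one in \cite{Hyt20}, which builds on \cite{HLM}; we prove it in full, including the duality that it uses.

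Section \ref{sec:prelim} contains two lemmas on dyadic averages, and Section \ref{sec:parap} treats the paraproduct. Section \ref{sec:setup} fixes the hypotheses, and Section \ref{sec:proof} proves the theorem. We work with dyadic step functions as test functions. The passage to the slightly larger class used in \cite{Hyt20} is settled in Proposition \ref{prop:cubes}; for $d\geq2$ it requires a continuity proviso, without which the statement for that class is false.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X\neq\{0\}$ is a UMD space, $p\in(1,\infty)$ and $\beta:=\beta_{p,X}\geq1$. Then $X$ is reflexive, $L^p(\R^d;X)$ is the dual of $L^{p'}(\R^d;X^*)$, and $\beta_{p',X^*}=\beta$; see \cite[Chapters 1 and 4]{HNVW1}. Implicit constants depend only on $d$, $p$ and the H\"older exponent $\delta$ of the kernel. Cubes are sets of the form $x+[0,\ell)^d$, and $\ave{f}_Q$ is the average of $f$ over $Q$.

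We fix integers $L<N$, and \emph{all sums over $k$ are restricted to $L\leq k<N$}. A \emph{dyadic system} is a sequence $(\mathscr D_k)_{k\leq N}$ of successively finer partitions, where $\mathscr D_k$ is a translate of the standard partition of $\R^d$ into cubes of side $2^{-k}$. Note that $\mathscr D_k$ determines all the finer partitions. Let $Q_k(x)$ be the cube of $\mathscr D_k$ containing $x$, and put
\[
 \E_kf(x):=\ave{f}_{Q_k(x)},\qquad \D_k:=\E_{k+1}-\E_k,\qquad Mf:=\max_{L\leq k\leq N}\Norm{\E_kf}{}.
\]
A \emph{step function} has bounded support and is constant on each cube of $\mathscr D_N$. With independent symmetric signs $\eps_k$ on a probability space $\Omega$, we abbreviate
\[
 [u_k]_p:=\BNorm{\sum_k\eps_ku_k}{L^p(\Omega\times\R^d)}.
\]
We use Doob's inequality $\Norm{Mf}{p}\leq p'\Norm{f}{p}$, and the contraction principle $[\theta_ku_k]_p\leq[u_k]_p$ for measurable $\theta_k:\R^d\to[-1,1]$; see \cite[Theorem 3.2.2 and Proposition 3.2.10]{HNVW1}. The UMD property enters only in the following form. If $F_0,\ldots,F_r$ are the averaging operators of successively finer partitions, then
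\begin{equation}\label{eq:UMD}
 \BNorm{\sum_{i=1}^rc_i(F_i-F_{i-1})f}{p}\leq2\beta\Norm{f}{p},\qquad c_i\in\{-1,0,1\}.
\end{equation}
In particular, $[\D_kf]_p\leq2\beta\Norm{f}{p}$. All this applies equally to $L^{p'}(\R^d;X^*)$.

\subsection{Differences of averages}
For $m\in\Z^d$, $\nu\in\{0,1\}$ and $n\geq1$, define
\begin{align*}
 \Delta^\nu_{k,m}f(x)&:=\E_{k+\nu}f(x+2^{-k-\nu}m)-\E_kf(x),\\
 G_k=G_k(m,\nu,n)&:=\{x: x+2^{-k-\nu}m\in Q_{k-n}(x)\}.
\end{align*}

\begin{lemma}\label{lem:pairs}
For $f\in L^p(\R^d;X)$, we have $[1_{G_k}\Delta^\nu_{k,m}f]_p\lesssim n\beta\Norm{f}{p}$.
\end{lemma}

\begin{proof}
For $Q\in\mathscr D_{k+\nu}$, let $Q^+:=Q+2^{-k-\nu}m$. The set $G_k$ is a union of such cubes $Q$, and
\[
 \Delta^\nu_{k,m}f=\big(\ave{f}_{Q^+}-\ave{f}_Q\big)+\nu\D_kf\qquad\text{on }Q.
\]
The last term contributes at most $2\beta\Norm{f}{p}$, so it remains to treat the first when $m\neq0$. Colour the cubes of $\mathscr D_{k+\nu}$ alternately black and white along each orbit of $Q\mapsto Q^+$. By the triangle inequality, it suffices to get the bound $4\beta\Norm{f}{p}$ when we keep only the cubes $Q\subset G_k$ of one colour, and only the $k$ in one residue class modulo $n+1$.

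For each $k$, the sets $Q\cup Q^+$ with $Q$ kept are pairwise disjoint. Glue each of these pairs into one set, leaving the other cubes of $\mathscr D_{k+\nu}$ alone. This gives a partition $\mathscr P_k$, whose averaging operator $F_k$ satisfies
\[
 \ave{f}_{Q^+}-\ave{f}_Q=-2(\E_{k+\nu}-F_k)f\qquad\text{on each kept cube }Q.
\]
By the definition of $G_k$, the partition $\mathscr P_k$ refines $\mathscr D_{k-n}$, and hence $\mathscr D_{k'+\nu}$, where $k'=k-n-1$ is the previous index in the class. Thus
\[
 \ldots,\ \mathscr P_{k'},\ \mathscr D_{k'+\nu},\ \mathscr P_k,\ \mathscr D_{k+\nu},\ \ldots
\]
are successively finer. The contraction principle and \eqref{eq:UMD} give the required bound.
\end{proof}

\subsection{Dyadic $H^1$ and BMO}
For a Banach space $B$, the space $\BMO(\R^d;B)$ consists of the locally integrable $b$ with $\Norm{b}{\BMO}:=\sup_Q\ave{\Norm{b-\ave{b}_Q}{}}_Q<\infty$, the supremum being over all cubes. The following finite form of the $H^1$--BMO inequality (cf.\ \cite{Bourgain}) is proved by the classical atomic decomposition.

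\begin{lemma}\label{lem:duality}
If $b\in\BMO(\R^d;B)$ and $h$ is a $B^*$-valued step function with $\E_Lh=0$, then $\abs{\int\pair{b}{h}}\lesssim\Norm{b}{\BMO}\Norm{Mh}{1}$.
\end{lemma}

\begin{proof}
For $i\in\Z$, let $\mathscr S_i$ consist of the maximal cubes in $\bigcup_{L\leq k<N}\mathscr D_k$ that have a child $Q'$ with $\Norm{\ave{h}_{Q'}}{}>2^i$. Their total measure is at most $2^d\abs{\{Mh>2^i\}}$. Let $h^i$ be obtained from $h$ by averaging over each cube of $\mathscr S_i$. Maximality and $\E_Lh=0$ give $\Norm{h^i}{\infty}\leq2^i$. Since $h$ has only finitely many different averages, $h^i=0$ for very negative $i$, and $h^i=h$ for large $i$. Each cube of $\mathscr S_{i+1}$ lies in one of $\mathscr S_i$, so $h^{i+1}-h^i$ vanishes outside the cubes $Q\in\mathscr S_i$ and has mean zero on each of them. Hence
\[
 \Babs{\int\pair{b}{h}}\leq\sum_i\sum_{Q\in\mathscr S_i}\Babs{\int_Q\pair{b-\ave{b}_Q}{h^{i+1}-h^i}}
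 \lesssim\Norm{b}{\BMO}\sum_i2^i\abs{\{Mh>2^i\}},
\]
and the last sum is at most $2\Norm{Mh}{1}$.
\end{proof}

\section{Paraproducts}\label{sec:parap}

For $b\in\BMO(\R^d;\bddlin(X))$ and step functions $f$ and $g$ with values in $X$ and $X^*$, the symmetrised paraproduct is the form
\[
 \Lambda_b(f,g):=\sum_k\int\pair{(\D_kb)\E_kf}{\D_kg}+\sum_k\int\pair{(\D_kb)\D_kf}{\E_kg}.
\]

\begin{theorem}[cf.\ {\cite[Theorem 3.2]{Hyt20}}]\label{thm:parap}
We have $\abs{\Lambda_b(f,g)}\lesssim\beta^2\Norm{b}{\BMO}\Norm{f}{p}\Norm{g}{p'}$.
\end{theorem}

\begin{proof}
Let $\xi\otimes\xi^*\in\bddlin(X)^*$ denote the functional $A\mapsto\pair{A\xi}{\xi^*}$, whose norm is at most $\Norm{\xi}{}\Norm{\xi^*}{}$. The functions $h_k:=\E_kf\otimes\D_kg+\D_kf\otimes\E_kg$ satisfy $\D_kh_k=h_k$. Thus $h:=\sum_kh_k$ has $\E_Lh=0$, and $\Lambda_b(f,g)=\int\pair{b}{h}$. For $L\leq j\leq N$, telescoping gives
\[
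 \E_jh=\sum_{k<j}h_k=\E_jf\otimes\E_jg-\E_Lf\otimes\E_Lg-\sum_{k<j}\D_kf\otimes\D_kg.
\]
With $f_\eps:=\sum_k\eps_k\D_kf$ and $g_\eps:=\sum_k\eps_k\D_kg$, the last sum is $\E_\eps(\E_jf_\eps\otimes\E_jg_\eps)$, where $\E_\eps$ is the expectation on $\Omega$. Therefore
\[
 Mh\leq2\,Mf\,Mg+\E_\eps(Mf_\eps\,Mg_\eps).
\]
H\"older's and Doob's inequalities and \eqref{eq:UMD} yield $\Norm{Mh}{1}\lesssim\beta^2\Norm{f}{p}\Norm{g}{p'}$. Now apply Lemma \ref{lem:duality}.
\end{proof}

\section{Set-up for the $T(1)$ theorem}\label{sec:setup}

Call a cube \emph{admissible} if its vertices have dyadic rational coordinates, and let $\mathcal Q(X)$ be the span of the functions $1_Q\xi$ with $Q$ admissible and $\xi\in X$. Let $t$ be a bilinear form on $\mathcal Q(X)\times\mathcal Q(X^*)$ with an $\bddlin(X)$-valued kernel $K$, continuous off the diagonal. This means that
\begin{equation}\label{eq:kernel}
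 t(f,g)=\iint\pair{K(x,y)f(y)}{g(x)}\ud y\ud x
\end{equation}
whenever $\{f\neq0\}$ and $\{g\neq0\}$ are disjoint. For scalar test functions $\phi,\psi$, we regard $t(\phi,\psi)$ as an operator through $\pair{t(\phi,\psi)\xi}{\xi^*}=t(\phi\xi,\psi\xi^*)$.

A family in $\bddlin(X)$ is \emph{$R$-bounded} if
\[
 \BNorm{\sum_i\eps_iA_i\xi_i}{L^2(\Omega;X)}\leq C\BNorm{\sum_i\eps_i\xi_i}{L^2(\Omega;X)}
\]
for all finite sequences of its members $A_i$ and of vectors $\xi_i\in X$; the least such $C$ is its $R$-bound. We assume that, for some $\delta\in(0,1]$, each of the following four families is an $R$-bounded subset of $\bddlin(X)$:
\begin{equation}\label{eq:families}
\begin{gathered}
 \abs{x-y}^dK(x,y)\quad(x\neq y),\qquad\qquad \abs{Q}^{-1}t(1_Q,1_Q)\quad(Q\text{ admissible}),\\
 \frac{\abs{x-y}^{d+\delta}}{\abs{x-z}^\delta}\big[K(x,y)-K(z,y)\big],\qquad
 \frac{\abs{x-y}^{d+\delta}}{\abs{x-z}^\delta}\big[K(y,x)-K(y,z)\big],
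\end{gathered}
\end{equation}
where $\abs{x-y}>2\abs{x-z}>0$ on the second line. Let $C_T$ be the sum of their $R$-bounds.

For a scalar test function $\psi$ of mean zero, set
\begin{equation}\label{eq:t1}
 t(1,\psi):=t(1_S,\psi)+\int_{S^c}\int\big[K(x,y)-K(z,y)\big]\psi(x)\ud x\ud y,
\end{equation}
where the interior of the admissible cube $S$ contains $\supp\psi$ and the point $z$. The value does not depend on $S$ or $z$. The integral tends to zero as $S$ increases to $\R^d$, so $t(1,\psi)=\lim_St(1_S,\psi)$. We write $t(1,\cdot)=b$ if $t(1,\psi)=\int b\psi$ for all such $\psi$, and define $t(\cdot,1)=b$ symmetrically.

\begin{theorem}[cf.\ {\cite[Theorem 4.7]{Hyt20}}]\label{thm:main}
Under these assumptions, suppose that $t(1,\cdot)=t(\cdot,1)=b\in\BMO(\R^d;\bddlin(X))$. Then there is a unique $T\in\bddlin(L^p(\R^d;X))$ with $t(f,g)=\pair{Tf}{g}$ on $\mathcal Q(X)\times\mathcal Q(X^*)$, and
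\[
 \Norm{T}{\bddlin(L^p(\R^d;X))}\lesssim\beta_{p,X}^2\big(C_T+\Norm{b}{\BMO}\big).
\]
\end{theorem}

It is convenient to encode all four $R$-bounds in one gauge. Let $\mathscr T$ be the norm-closed convex hull of the families \eqref{eq:families} and their negatives, and put $\gauge{A}:=\inf\{\lambda>0:A\in\lambda\mathscr T\}$. By closedness and convexity, $\gauge{\cdot}$ obeys the triangle inequality for sums and integrals, and each member of \eqref{eq:families} has gauge at most $1$.

The $R$-bound is subadditive under unions, and is unchanged by adding negatives and by taking closed convex hulls. Replacing the exponent $2$ by $p$ changes it by a factor depending only on $p$; see \cite[Section 8.1]{HNVW2}. Thus $\mathscr T$ has $R$-bound at most $C_T$, and in particular $\Norm{A}{}\leq C_T\gauge{A}$. Writing $\sum_k\pair{A_ku_k}{v_k}=\E_\eps\pair{\sum_k\eps_kA_ku_k}{\sum_k\eps_kv_k}$ and using H\"older's inequality, we obtain
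\begin{equation}\label{eq:R}
 \Babs{\sum_k\int\pair{A_k(x)u_k(x)}{v_k(x)}\ud x}\lesssim C_T\sup_{k,x}\gauge{A_k(x)}\,[u_k]_p\,[v_k]_{p'}.
\end{equation}

\section{Proof of the $T(1)$ theorem}\label{sec:proof}

From now on $\mathscr D_N$ is the standard partition, so that all cubes of the system are admissible. The kernel of $\D_k$ is
\[
 \psi_k^x:=\frac{1_{Q_{k+1}(x)}}{\abs{Q_{k+1}(x)}}-\frac{1_{Q_k(x)}}{\abs{Q_k(x)}},
\]
and the coefficients that we need are
\[
 a_{k,m}(x):=t\big(1_{Q_{k+1}(x)+2^{-k-1}m},\psi_k^x\big),\qquad
 a'_{k,m}(x):=t\big(\psi_k^x,1_{Q_k(x)+2^{-k}m}\big).
\]

\begin{lemma}\label{lem:coeff}
If $P,Q$ belong to the same $\mathscr D_j$, then $\gauge{t(1_P,1_Q)}\lesssim\abs{Q}$. Moreover,
\[
 \gauge{a_{k,m}(x)}\lesssim(1+\abs m)^{-d-\delta},\qquad\sum_{m\in\Z^d}a_{k,m}(x)=\D_kb(x),
\]
and the same holds for $a'_{k,m}$.
\end{lemma}

\begin{proof}
The first bound is weak boundedness if $P=Q$, and otherwise follows from $\int_Q\int_P\abs{x-y}^{-d}\ud y\ud x\lesssim\abs Q$. It implies the bound for $a_{k,m}$ when $\abs m\leq6\sqrt d$, on splitting $\psi_k^x$ over the $2^d$ children of $Q_k(x)$.

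Let $\abs m>6\sqrt d$ and $P:=Q_{k+1}(x)+2^{-k-1}m$. For $y\in P$ and $z\in Q_k(x)$, we have $\abs{x-y}\geq\frac5{12}2^{-k}\abs m>2\sqrt d\,2^{-k}\geq2\abs{x-z}$. Since $\int\psi_k^x=0$ and $\Norm{\psi_k^x}{1}\leq2$,
\[
 \gauge{a_{k,m}(x)}=\Babs{\int_P\int\big[K(z,y)-K(x,y)\big]\psi_k^x(z)\ud z\ud y}_{\mathscr T}
 \lesssim\frac{\abs P\,2^{-k\delta}}{(2^{-k}\abs m)^{d+\delta}}\leq\abs m^{-d-\delta}.
\]
Summing over $\abs m_\infty\leq r$ and letting $r\to\infty$ gives $\sum_ma_{k,m}(x)=t(1,\psi_k^x)=\int b\psi_k^x=\D_kb(x)$. For $a'_{k,m}$, use the other H\"older estimate and $t(\cdot,1)=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By density and duality, it suffices to estimate $t(f,g)$ for $f\in\mathcal Q(X)$ and $g\in\mathcal Q(X^*)$ with $\Norm{f}{p}=\Norm{g}{p'}=1$. Choose $N$ so that both are step functions, and let $L<N$.

\emph{Expansion.} In any dyadic system, telescoping gives
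\[
 t(f,g)=t(\E_Lf,\E_Lg)+\sum_kt(\E_{k+1}f,\D_kg)+\sum_kt(\D_kf,\E_kg).
\]
We have $\D_kg=\int\psi_k^x\,\D_kg(x)\ud x$, where the integral is really a finite sum over cubes of $\mathscr D_{k+1}$. For each $x$, expand $\E_{k+1}f$ over the cubes $Q_{k+1}(x)+2^{-k-1}m$. Together with $\sum_ma_{k,m}=\D_kb$, this yields
\begin{align*}
 t(\E_{k+1}f,\D_kg)&=\sum_m\int\pair{a_{k,m}(x)\E_{k+1}f(x+2^{-k-1}m)}{\D_kg(x)}\ud x\\
 &=\int\pair{(\D_kb)\E_kf}{\D_kg}+\sum_m\int\pair{a_{k,m}\Delta^1_{k,m}f}{\D_kg}.
\end{align*}
Expanding $t(\D_kf,\E_kg)$ in the same way, we arrive at
\begin{equation}\label{eq:expansion}
 t(f,g)=t(\E_Lf,\E_Lg)+\Lambda_b(f,g)+\sum_{m\in\Z^d}(I_m+I_m'),
\end{equation}
where the series converges absolutely and
\[
 I_m:=\sum_k\int\pair{a_{k,m}\Delta^1_{k,m}f}{\D_kg},\qquad
 I_m':=\sum_k\int\pair{a'_{k,m}\D_kf}{\Delta^0_{k,m}g}.
\]

\emph{Averaging.} Choose the system at random: for each $k\leq N$, form $\mathscr D_{k-1}$ by grouping the cubes of $\mathscr D_k$ in one of the $2^d$ possible ways, uniformly and independently. Denote the expectation by $\E_\omega$. The terms of \eqref{eq:expansion} depend only on $\mathscr D_L$, which has finitely many possible values, so we may average term by term.

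Fix $m$, let $n\geq1$ be the least integer with $2^n\geq2\abs m_1$, where $\abs m_1=\sum_i\abs{m_i}$, and let $G_k=G_k(m,1,n)$. At most $\abs m_1$ of the hyperplanes bounding the cubes of $\mathscr D_k$ separate $x$ from $x+2^{-k-1}m$. Given $\mathscr D_k$, each of them survives into $\mathscr D_{k-n}$ with probability $2^{-n}$, and $x\in G_k$ if none does. Hence
\[
 \pi_k(x):=\P(x\in G_k\mid\mathscr D_k)\geq1-2^{-n}\abs m_1\geq\tfrac12.
\]
The $k$th integrand in $I_m$ is determined by $\mathscr D_k$, so multiplying it by $1_{G_k}/\pi_k$ does not change its expectation. By \eqref{eq:R} and Lemmas \ref{lem:coeff} and \ref{lem:pairs},
\begin{align*}
 \abs{\E_\omega I_m}&=\Babs{\E_\omega\sum_k\int\Big\langle\frac{a_{k,m}}{\pi_k}\,1_{G_k}\Delta^1_{k,m}f,\ \D_kg\Big\rangle}\\
 &\lesssim\frac{C_T}{(1+\abs m)^{d+\delta}}\,\E_\omega\Big([1_{G_k}\Delta^1_{k,m}f]_p\,[\D_kg]_{p'}\Big)
 \lesssim\beta^2C_T\frac{\log(2+\abs m)}{(1+\abs m)^{d+\delta}}.
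\end{align*}
The same argument with $G_k=G_k(m,0,n)$, applying Lemma \ref{lem:pairs} to $g$, gives the same bound for $\E_\omega I_m'$. These bounds are summable over $m\in\Z^d$.

\emph{Conclusion.} Theorem \ref{thm:parap} bounds $\Lambda_b(f,g)$, and the first assertion of Lemma \ref{lem:coeff} gives $\abs{t(\E_Lf,\E_Lg)}\lesssim C_T2^{Ld}\Norm{f}{1}\Norm{g}{1}$. Averaging \eqref{eq:expansion} and letting $L\to-\infty$, we obtain $\abs{t(f,g)}\lesssim\beta^2(C_T+\Norm{b}{\BMO})$.
\end{proof}

\subsection{Arbitrary test cubes}
In \cite{Hyt20}, the form is defined and the hypotheses are imposed on the span of the indicators of \emph{all} cubes. Theorem \ref{thm:main} then applies to the restriction of $t$ and produces the bounded operator $T$. It only remains to decide whether $T$ also represents $t$ on the additional test functions.

\begin{proposition}\label{prop:cubes}
Suppose that the hypotheses of Theorem \ref{thm:main} hold with all cubes in place of the admissible ones, and consider the identity
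\begin{equation}\label{eq:allcubes}
 t(1_P\xi,1_Q\xi^*)=\pair{T(1_P\xi)}{1_Q\xi^*},\qquad\xi\in X,\ \xi^*\in X^*.
\end{equation}
\begin{enumerate}
\item It holds whenever $P\cap Q$ is a finite disjoint union of cubes. In particular, it holds for all $P,Q$ if $d=1$.
\item It holds for all cubes if and only if its left side is continuous in $(P,Q)$.
\item If $d\geq2$, this continuity does not follow from the other hypotheses.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) is clear, since admissible cubes are dense and the right side of \eqref{eq:allcubes} is continuous.

For (1), put $s(\phi,\psi):=t(\phi\xi,\psi\xi^*)-\pair{T(\phi\xi)}{\psi\xi^*}$. If $\phi\psi=0$, then $s(\phi,\psi)=0$: exhaust the supports from inside by finite unions of dyadic cubes, and use dominated convergence in \eqref{eq:kernel}. Let $S$ be an admissible cube whose interior contains the closures of $P$, $Q$ and $[0,1)^d$. Applying $t(1,\cdot)=b$ and \eqref{eq:t1} to $\psi=1_R-\abs R1_{[0,1)^d}$ shows that $t(1_S\xi,1_R\xi^*)$ depends continuously on the cube $R$ in the interior of $S$. Hence $s(1_S,1_R)=0$ for these $R$, and
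\[
 s(1_P,1_Q)=s(1_P,1_{P\cap Q})=s(1_S,1_{P\cap Q})=0.
\]

For (3), we use a Dehn invariant \cite{Dehn}. Choose an additive $\varphi:\R\to\R$ with $\varphi(1)=0$ and $\varphi(\sqrt2)=1$. To a half-open box with sides $\ell_1,\ldots,\ell_d$, assign the number $(\ell_1\varphi(\ell_2)-\ell_2\varphi(\ell_1))\ell_3\cdots\ell_d$. This is additive in each side, so it defines a linear functional $\lambda$ on the span of the indicators of boxes, and $\lambda$ vanishes on all cubes. The scalar form $t(f,g):=\lambda(fg)$ thus satisfies the hypotheses with $K=0$, $C_T=0$ and $b=0$, whence $T=0$. But $t(1_P,1_Q)=1$ if $P\cap Q$ has sides $1,\sqrt2,1,\ldots,1$.
\end{proof}

\begin{remark}
The example shows that \cite[Theorem 4.7]{Hyt20}, read literally for arbitrary cubes in dimension $d\geq2$, needs the proviso in (2). With that proviso, Theorem \ref{thm:main} and Proposition \ref{prop:cubes} give its whole statement. The existence of $T$ and the bound for its norm need no such assumption.
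\end{remark}

\end{document}
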